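\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{con}[teor]{Conjecture}
\newtheorem{rem}[teor]{Remark}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Qq}{{\mathbb Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Bent monomials and ternary weakly regular bent functions]
{A classification of bent monomials with a large stabilizer, and a
family of ternary weakly regular bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ be an odd prime and $p^n>16$. We determine all bent functions
$\Tr_n(ax^d)$ on $\Ff_{p^n}$ with $\gcd(d,p^n-1)>\frac12p^{n/2}$.
This proves the conjectured classification of bent monomials in a
range containing every known example that is neither quadratic nor of
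Coulter-Matthews type. We also show that the ternary monomial proved
to be bent by Helleseth, Hollmann, Kholosha, Wang, and Xiang belongs
to a family of doubly exponentially many inequivalent weakly regular
bent functions with explicit duals, and we find its analogue in
dimensions divisible by four. The proofs use Sali\'e sums,
Stickelberger's theorem, and root counts for certain trinomials.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{intro}

Let $p$ be an odd prime, let $\omega=e^{2\pi i/p}$, and let $\Tr_n$ be
the trace from $\Ff_{p^n}$ to $\Ff_p$. The {\it Walsh coefficients} of
a function $f:\Ff_{p^n}\to\Ff_p$ are the numbers
\[S_f(b)=\sum_{x\in\Ff_{p^n}}\omega^{f(x)-\Tr_n(bx)},\qquad
b\in\Ff_{p^n}.\]
By Parseval's identity, the mean of $|S_f(b)|^2$ is $p^n$. One calls
$f$ {\it bent} if $|S_f(b)|^2=p^n$ for all $b$, and {\it near-bent} if
$|S_f(b)|^2\in\{0,p^{n+1}\}$ for all $b$. Kumar, Scholtz, and Welch
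\cite{ksw} showed that a bent function satisfies
\begin{equation}\label{form}
S_f(b)=\pm(\sqrt{p^*})^n\omega^{f^*(b)},\qquad
p^*=(-1)^{\frac{p-1}{2}}p,
\end{equation}
for a function $f^*:\Ff_{p^n}\to\Ff_p$, its {\it dual}. If the sign
does not depend on $b$, then $f$ is {\it weakly regular}. If
$S_f(b)=p^{n/2}\omega^{f^*(b)}$ for all $b$, then $f$ is {\it regular}.

A {\it monomial} is a function $\Tr_n(ax^d)$ with $a\in\Ff_{p^n}^*$
and $d\geq1$. Replacing $(a,d)$ by $(a^p,pd)$ does not change it, so
we write $d\sim d'$ if $d'\equiv p^jd\pmod{p^n-1}$ for some $j$. The
stabilizer of $x^d$ in $\Ff_{p^n}^*$ has order $\gcd(d,p^n-1)$. Few
bent monomials are known. There are the quadratic ones, the
Coulter-Matthews functions \cite{cm}, the ternary functions of Dillon
type \cite{hk}, and a sporadic function $\Tr_6(\xi^7x^{98})$ on
$\Ff_{3^6}$, with $\xi$ primitive, which is not weakly regular
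\cite{hk}. One further family was conjectured in \cite{hk} and
established by Helleseth, Hollmann, Kholosha, Wang, and Xiang.

\begin{teor}{\rm(\cite{hhkwx})}\label{old}
Let $q=3^k$ with $k$ odd, and let $a=\xi^{(q+1)/4}$, where $\xi$
generates $\Ff_{q^2}^*$. Then
$\Tr_{2k}\big(ax^{\frac{q^2-1}{4}+q+1}\big)$ is weakly regular bent.
\end{teor}

The dual of this function was later determined by Gong, Helleseth, Hu,
and Kholosha \cite{ghhk}, and the function is known to be a component
of a vectorial bent function with values in $\Ff_q$ (see
\cite{cmp,hks}). The main problem that remains is the following one,
recorded for instance in \cite[Section~1]{hks}.

\begin{con}\label{complete}
Every bent monomial in odd characteristic is one of those listed
above.
\end{con}

Our first result proves this conjecture when the stabilizer is large.
For $q=p^k$ and $c\in\Ff_q$, let
$\Kl(c)=\sum_{y\in\Ff_q^*}\omega^{\Tr_k(y+c/y)}$ be the Kloosterman
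sum.

\begin{teor}\label{class}
Let $p$ be an odd prime, let $p^n>16$, let $a\in\Ff_{p^n}^*$, and
suppose that
\[\gcd(d,p^n-1)>\tfrac12\,p^{n/2}.\]
Then $\Tr_n(ax^d)$ is bent if and only if $n=2k$ is even and, with
$q=p^k$, one of the following holds:
\begin{enumerate}
\item[(i)] $d\sim q+1$ and $a+a^q\neq0$;
\item[(ii)] $p=3$, $\gcd(d,q^2-1)=q-1$, and $\Kl(a^{q+1})=-1$;
\item[(iii)] $p=3$, $k$ is odd, $d\sim\frac{q^2-1}{4}+q+1$, and
$a^{2(q-1)}=-1$;
\item[(iv)] $q=27$, $d\sim98$, and $a^{52}=-1$.
\end{enumerate}
\end{teor}

The four cases are known to give bent functions. Exponents with
$\gcd(d,q^2-1)=q-1$ were settled by Helleseth and Kholosha \cite{hk}
and by Kononen, Rinta-aho, and V\"a\"an\"anen \cite{krv}. What is new
is that nothing else occurs. In particular, no hypothesis of
Theorem~\ref{old} can be relaxed, except for $q=3$ and $q=9$, where
the function is quadratic.

\begin{cor}\label{converse}
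Let $q=p^k$ be odd, $q\neq3,9$, and let $a\in\Ff_{q^2}^*$. Then
$\Tr_{2k}\big(ax^{\frac{q^2-1}{4}+q+1}\big)$ is bent if and only if
$p=3$, $k$ is odd, and $a^{2(q-1)}=-1$.
\end{cor}

We do not prove Conjecture~\ref{complete} in full. The remaining range
includes the case $\gcd(d,p^n-1)=2$, and with it the open problem of
classifying planar monomials (see \cite{bb}).

Although Theorem~\ref{old} cannot be extended among the monomials
above, it has a large extension to other functions with the same
symmetry. Let $q=3^k$ with $k$ odd, and fix $I\in\Ff_{q^2}$ with
$I^2=-1$. For every $x\in\Ff_{q^2}$, the power $x^{(q+1)/2}$ lies in
$\Ff_q\cup I\Ff_q$. Call $g:\Ff_q\to\Ff_3$ {\it admissible} if
\[g(-y)=-g(y)\quad\mbox{and}\quad g(y)\in\{\Tr_k(y^2),-\Tr_k(y^2)\}
\qquad\mbox{for all }y\in\Ff_q.\]

\begin{teor}\label{family}
Let $q=3^k$ with $k$ odd, and let $g_0,g_1$ be admissible. Define
$f:\Ff_{q^2}\to\Ff_3$ by
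\[f(x)=g_j(y)\quad\mbox{if}\quad x^{\frac{q+1}{2}}=I^jy,\quad
j\in\{0,1\},\ y\in\Ff_q.\]
\begin{enumerate}
\item[(i)] The function $f$ is bent if and only if $g_0$ and $g_1$ are
near-bent.
\item[(ii)] In that case $f$ is weakly regular. If
$b^{(q+1)/2}=I^{-j}v$ with $j\in\{0,1\}$ and $v\in\Ff_q$, then
\[S_f(b)=\begin{cases}
-q\,\omega^{-\Tr_k(v^2)},&\mbox{if }S_{g_j}(v)=0,\\
-q\,\omega^{\Tr_k(v^2)},&\mbox{otherwise.}\end{cases}\]
\item[(iii)] The bent functions so obtained fall into at least
$2^{3^{(k-1)/2}-2}\cdot3^{-(2k+1)^2}$ classes under extended affine
equivalence.
\end{enumerate}
\end{teor}

Up to a scaling of $x$, Theorem~\ref{old} is the case
$g_0(y)=\pm g_1(y)=\Tr_k(y^{(q+3)/2})$. This gives a short proof of
that theorem which needs neither Stickelberger's theorem nor weight
inequalities.

Finally, we remove the restriction on the parity of $k$. In a finite
field of order congruent to $1$ modulo $4$, let $C_0,\dots,C_3$ be the
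cyclotomic classes of order four. Let $\varepsilon$ be $1$ on
$C_0\cup C_1$ and $-1$ on $C_2\cup C_3$. As shown in \cite{hhkwx}, the
function in Theorem~\ref{old} equals $\varepsilon(x)\Tr_k(cx^{q+1})$
for some $c\in\Ff_q^*$. Its domain is $\Ff_q[X]/(X^2+1)$. For even $k$
this algebra becomes $\Ff_q\times\Ff_q$, with norm $xy$, and the
corresponding statement is still true.

\begin{teor}\label{even}
Let $q=3^k$ with $k$ even, and let $c\in\Ff_q^*$. Then the function
\[f(x,y)=\varepsilon(x/y)\Tr_k(cxy),\qquad f(x,y)=0\mbox{ if }xy=0,\]
is regular bent on $\Ff_q\times\Ff_q$.
\end{teor}

Section~\ref{sums} collects the character sums that we need. The
theorems are proved in Section~\ref{proofs}, except for two steps in
the proof of Theorem~\ref{class}, which occupy Sections~\ref{weights}
and~\ref{trinomials}. The second of these steps also shows why the
sporadic function has no counterpart for larger $k$.

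\section{Gauss sums, Stickelberger's theorem, and Sali\'e sums}
\label{sums}

Let $q=p^k$, $K=\Ff_q$, and $L=\Ff_{q^2}$, and let $N(x)=x^{q+1}$ be
the norm from $L$ to $K$. Put $\psi(y)=\omega^{\Tr_k(y)}$ for $y\in K$
and $\psi_L(x)=\psi(x+x^q)$ for $x\in L$. Let $\eta$ be the quadratic
character of $K$, with $\eta(0)=0$, and let
$G=\sum_{y\in K}\eta(y)\psi(y)$. Then $G^2=\eta(-1)q$. Completing the
square gives, for $c\in K^*$, $v\in K$, and $b\in L$,
\begin{align}
\sum_{y\in K}\psi(cy^2+vy)&=\eta(c)G\,\psi(-v^2/(4c)),\label{quad}\\
\sum_{x\in L}\psi(cN(x))\psi_L(bx)&=-q\,\psi(-N(b)/c).\label{kasami}
\end{align}
Fourier inversion in $c$ turns (\ref{kasami}) into
\begin{equation}\label{kloos}
\sum_{N(x)=v}\psi_L(bx)=-\Kl(vN(b))\qquad(v\in K,\ b\in L^*).
\end{equation}

The {\it weight} $w(i)$ of an integer $i$ is the sum of the $p$-ary
digits of its least nonnegative residue modulo $q-1$. We have
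$w(pi)=w(i)\equiv i\pmod2$, and $w(-i)=k(p-1)-w(i)$ if $q-1$ does not
divide $i$. The weight $w_L$ is defined in the same way modulo
$q^2-1$, and $w_L((q+1)i)=2w(i)$.

Adjoin a primitive $(q^2-1)$th root of unity to $\Zz[\omega]$, fix a
prime $\mathfrak P$ above $p$ in this ring, and identify the residue
field with $L$. Then $\nu_{\mathfrak P}(p)=p-1$. Let $\chi$ be the
Teichm\"uller character of $L$, so that $\chi(x)$ reduces to $x$
modulo $\mathfrak P$, and put $\chi(0)=0$. Consider the Gauss sums
\[g_K(i)=\sum_{c\in K^*}\chi(c)^{-i}\psi(c),\qquad
g_L(j)=\sum_{b\in L^*}\chi(b)^{-j}\psi_L(b).\]

\begin{teor}{\rm(Stickelberger; see \cite[Section~11.2]{bew})}
\label{stick}
We have $\nu_{\mathfrak P}(g_K(i))=w(i)$ and
$\nu_{\mathfrak P}(g_L(j))=w_L(j)$.
\end{teor}

The next lemma is a variant of Hou's degree bound \cite{hou}. Beierle
and Beyne \cite{bb} use Stickelberger's theorem in a similar way for
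planar functions.

\begin{lem}\label{moment}
Let $F:L\to K$ be such that $\Tr_k(cF)$ is bent for all $c\in K^*$.
Let $0<i<q-1$ and $0<j<q^2-1$. If $\sum_{x\in L}F(x)^ix^j\neq0$, then
\[w(i)+w_L(j)\geq k(p-1).\]
\end{lem}

\begin{proof}
We have
\[\sum_{c\in K^*}\sum_{b\in L^*}\chi(c)^{-i}\chi(b)^{-j}
\sum_{x\in L}\psi(cF(x))\psi_L(bx)
=g_K(i)g_L(j)\sum_{x\in L}\chi(F(x)^ix^j).\]
By (\ref{form}), the left side is divisible by $q$. By hypothesis, the
sum on the right is nonzero modulo $\mathfrak P$. Now apply
Theorem~\ref{stick}.
\end{proof}

We need Sali\'e's classical evaluation of a twisted Kloosterman sum,
both for $K^*$ and for the group of elements of norm one in $L$. We
include proofs in order to fix the signs.

\begin{lem}\label{salie}
{\rm(i)} For $A\in K^*$ and $B\in K$,
\[\sum_{\lambda\in K^*}\eta(\lambda)\psi(A\lambda+B/\lambda)
=\eta(A)G\sum_{v\in K,\ v^2=AB}\psi(2v).\]

{\rm(ii)} Let $q\equiv3\pmod4$, $s=(q+1)/2$, and $I^2=-1$. For
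$z\in K^*\cup IK^*$ put $P(z)=\sum_{x\in L,\ x^s=z}\psi_L(x)$. Then
\[P(z)-P(-z)=\begin{cases}
G\,(\psi(-2z)-\psi(2z)),&\mbox{if }z\in K^*,\\
0,&\mbox{if }z\in IK^*.\end{cases}\]
\end{lem}

\begin{proof}
(i) Multiply by $\psi(tB)$ and sum over $B$. By (\ref{quad}), both
sides give $q\eta(-t)\psi(-A/t)$ if $t\neq0$. Both give $0$ if $t=0$.

(ii) The substitution $x\mapsto x^q$ shows that $P(z)=P(z^q)$, and
$z^q=-z$ for $z\in IK^*$. Now let $z\in K^*$. The solutions of
$x^s=\pm z$ are the elements $x=zu$ with $N(u)=1$, and
$x^s=z\eta(z)u^s$, where $u^s=\pm1$. Hence
\[P(z)-P(-z)=\eta(z)\sum_{N(u)=1}u^s\,\psi(z(u+u^{-1})).\]
If $u\neq-1$, then $u+u^{-1}+2=N(1+u)$ and $(1+u)^{q-1}=u^{-1}$, so
$u^s=\eta(u+u^{-1}+2)$. The equation $u+u^{-1}=y$ has
$1-\eta(y^2-4)$ solutions of norm one. Thus the sum of $u^s$ over
these solutions is $\eta(y+2)-\eta(y-2)$. This also holds for $y=-2$,
because $s$ is even and $\eta(-1)=-1$. Finally,
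$\sum_y\eta(y\pm2)\psi(zy)=\eta(z)G\psi(\mp2z)$.
\end{proof}

Characteristic three enters through the following observation.

\begin{lem}\label{quartic}
If $p=3$ and $c,v\in K$, then $\sum_{u\in K}\psi(cu^4+vu^2)$ is
divisible by $(\sqrt{-3})^k$ in $\Zz[\omega]$.
\end{lem}

\begin{proof}
Since $u^4=u^3u$, the function $\Tr_k(cu^4+vu^2)$ is a quadratic form
over $\Ff_3$. If its rank is $\rho$, then the sum equals
$\pm(\sqrt{-3})^{\rho}3^{k-\rho}$.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

We begin with Theorems~\ref{family} and~\ref{even}, whose proofs are
short.

\begin{proof}[Proof of Theorem~\ref{family}]
Let $s=(q+1)/2$, which is even. Let $b^s=I^{-j}v$, and write $g=g_j$.
As $g$ is odd, $S_g(v)$ is real, and hence a rational integer. The
Gauss sum $G$ is purely imaginary, with $G^2=-q$. Since
$\omega^{g(y)}+\omega^{g(-y)}=\psi(y^2)+\psi(-y^2)$, equation
(\ref{quad}) gives
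\begin{equation}\label{sumS}
S_g(v)+S_g(-v)=G\,(\psi(-v^2)-\psi(v^2))\in\{0,\pm3^{\frac{k+1}{2}}\}.
\end{equation}

Write $\omega^f=\frac12(\omega^f+\omega^{-f})+
\frac12(\omega^f-\omega^{-f})$. If $x^s=I^jy$, then $N(x)=\pm y^2$, so
$f(x)=\pm\Tr_k(N(x))$. By (\ref{kasami}), the first summand
contributes $-\frac q2(\psi(v^2)+\psi(-v^2))$ to $S_f(b)$. The second
summand is an odd function $D(z)$ of $z=x^s$. For $b\neq0$,
Lemma~\ref{salie}(ii) shows that it contributes
\[\frac12\sum_{z}D(z)\big(P(b^sz)-P(-b^sz)\big)
=\frac G2\sum_{y\in K}D(I^jy)\big(\psi(vy)-\psi(-vy)\big),\]
and for $b=0$ it contributes $0$. In both cases we obtain
\begin{equation}\label{key}
S_f(b)=-\frac q2\big(\psi(v^2)+\psi(-v^2)\big)
-\frac G2\big(S_g(v)-S_g(-v)\big).
\end{equation}
The first term is real and the second is purely imaginary. Combining
(\ref{key}) with (\ref{sumS}), we find that
\begin{align}
S_f(b)&=-q\psi(-v^2)-GS_g(v)=-q\psi(v^2)+GS_g(-v),\label{key2}\\
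|S_f(b)|^2&=q^2-qS_g(v)S_g(-v).\label{key3}
\end{align}
Every pair $(j,v)$ arises from some $b$.

If $f$ is bent, then $S_g(v)S_g(-v)=0$ by (\ref{key3}), and
(\ref{sumS}) shows that $g_0$ and $g_1$ are near-bent. Conversely,
assume only that
\begin{equation}\label{div}
\mbox{all Walsh coefficients of $g_0$ and $g_1$ are divisible by }
3^{\frac{k+1}{2}}.
\end{equation}
Two integers whose sum is $0$ or $\pm1$ have a nonpositive product. So
(\ref{sumS}) and (\ref{key3}) give $|S_f(b)|\geq q$ for all $b$, and
$f$ is bent by Parseval's identity. This proves (i). Part (ii) follows
from (\ref{key2}), since one of $S_g(v)$, $S_g(-v)$ is zero.

For (iii), put $k=2h+1$. The form $\Tr_k(y^2)$ is nondegenerate, so it
equals $\pm(y_0^2+u\cdot u')$ in suitable linear coordinates
$(y_0,u,u')\in\Ff_3\times\Ff_3^h\times\Ff_3^h$. For any odd function
$\tau:\Ff_3^h\setminus\{0\}\to\{\pm1\}$, the function
\[g(y_0,u,u')=\begin{cases}
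\tau(u')(y_0^2+u\cdot u'),&\mbox{if }u'\neq0,\\
y_0,&\mbox{if }u'=0\end{cases}\]
is admissible. In a Walsh coefficient of $g$, the terms with a given
$u'$ add up to the product of a sum over $u$ and a sum over $y_0$. The
former is $0$ or $3^h$. The latter consists of three cube roots of
unity, so it is divisible by $1-\omega$. Being a rational integer, the
coefficient is therefore divisible by $3^{h+1}$. Thus any two such
functions satisfy (\ref{div}), and we obtain $2^{3^h-1}$ distinct bent
functions $f$. An extended affine class of ternary functions in $2k$
variables has at most $2\cdot3^{(2k+1)^2}$ members, and (iii) follows.
\end{proof}

\begin{cor}\label{hkcase}
Let $q=3^k$ with $k$ odd, and let $g(y)=\Tr_k(y^{(q+3)/2})$. Then the
choice $g_0=g$, $g_1=\pm g$ in Theorem~\ref{family} gives a weakly
regular bent function.
\end{cor}

\begin{proof}
Since $y^{(q+3)/2}=\eta(y)y^2$, the function $g$ is admissible. The
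substitutions $y=u^2$ and $y=-u^2$ give
\[2S_g(v)=\sum_{u\in K}\psi(u^4-vu^2)+\sum_{u\in K}\psi(-u^4+vu^2).\]
By Lemma~\ref{quartic}, the rational integer $S_g(v)$ is divisible by
$(\sqrt{-3})^k$. Since $S_{-g}(v)=S_g(-v)$, condition (\ref{div})
holds.
\end{proof}

\begin{rem}
In Corollary~\ref{hkcase}, $S_g(v)=0$ exactly when the quadratic form
$\Tr_k(u^4-vu^2)$ has odd rank. With Theorem~\ref{family}{\rm(ii)},
this gives another description of the sign in the dual that was
determined in \cite{ghhk}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{even}]
Let $S=\sum_{x,y}\omega^{f(x,y)}\psi(b_1x+b_2y)$ with $b_1,b_2\in K$,
and put $D(y)=\frac12(\psi(y)-\psi(-y))$. Splitting $\omega^f$ as
before, we get
\[S=\frac q2\big(\psi(b_1b_2/c)+\psi(-b_1b_2/c)\big)+E,\qquad
E=\sum_{xy\neq0}\varepsilon(x/y)D(cxy)\psi(b_1x+b_2y).\]
The substitution $(x,y)\mapsto(-x,-y)$ shows that $E$ is purely
imaginary. Take $\gamma\in C_1$. Every pair with $xy\neq0$ can be
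written in exactly two ways as $(x,y)=(\gamma^jz\lambda,z/\lambda)$
with $j\in\{0,1\}$ and $z,\lambda\in K^*$, and then
$\varepsilon(x/y)=\eta(\lambda)$. Hence
\[E=\frac12\sum_{j=0}^1\sum_{z\in K^*}D(c\gamma^jz^2)
\sum_{\lambda\in K^*}\eta(\lambda)
\psi(b_1\gamma^jz\lambda+b_2z/\lambda).\]
If $b_1=0$, the inner sum is $\eta(b_2z)G$. Otherwise it is
$\eta(b_1\gamma^jz)G\sum_{v^2=\gamma^jb_1b_2}\psi(2vz)$, by
Lemma~\ref{salie}(i). So $4E/G$ is an integer combination of sums
\[\sum_{z\in K}\eta(z)\psi(c'z^2+vz)
=\sum_{u\in K}\psi(c'u^4+vu^2)-\sum_{z\in K}\psi(c'z^2+vz)\]
with $c'\neq0$. These sums are divisible by $3^{k/2}$, by
Lemma~\ref{quartic} and (\ref{quad}), and $G=\pm3^{k/2}$. Therefore
$S/q\in\Zz[\omega]$. Its real part is $1$ or $-\frac12$, so
$|S/q|\geq1$. Parseval's identity forces equality for all $b_1,b_2$,
and then $S/q\in\{1,\omega,\omega^2\}$.
\end{proof}

We turn to Theorem~\ref{class}. The first step is the analogue for odd
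$p$ of a known restriction on Boolean bent monomials (see \cite{le}).

\begin{lem}\label{gcd}
If $f(x)=\Tr_n(ax^d)$ is bent and $s=\gcd(d,p^n-1)\geq3$, then $n$ is
even and $S_f(0)=\pm p^{n/2}\equiv1\pmod s$.
\end{lem}

\begin{proof}
The map $x\mapsto x^d$ is $s$-to-$1$ on $\Ff_{p^n}^*$, so
$S_f(0)\equiv1\pmod s$ in $\Zz[\omega]$. By (\ref{form}), each Galois
conjugate of $S_f(0)$ has the form $\zeta S_f(0)$ with a root of unity
$\zeta\in\Zz[\omega]$. Then $\zeta\equiv1\pmod s$. All conjugates of
the algebraic integer $(\zeta-1)/s$ have absolute value less than $1$,
so $\zeta=1$. Hence $S_f(0)$ is rational, and its square is $p^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Put $f(x)=\Tr_n(ax^d)$ and $s=\gcd(d,p^n-1)$. Since $p^n>16$, we have
$s\geq3$. If $f$ is bent, then Lemma~\ref{gcd} shows that $n=2k$ and
that $s$ divides $q-1$ or $q+1$. As $s>q/2$, this leaves
\[s\in\{q-1,\ q+1,\ (q+1)/2\}.\]
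These three numbers are distinct, because $q\geq5$. In (i) we have
$s=q+1$, in (ii) we have $s=q-1$, and in (iii) and (iv) we have
$s=(q+1)/2$. So we may treat the three values separately.

If $s=q-1$, then $d=t(q-1)$ with $\gcd(t,q+1)=1$. By
\cite[Theorem~2]{hk}, such a monomial is bent if and only if
$\Kl(a^{q+1})=-1$. By \cite{krv}, we have $\Kl(c)\neq-1$ for all
$c\in K^*$ when $p>3$. This gives (ii).

From now on $s$ divides $q+1$. Put $F(x)=ax^d+(ax^d)^q$, so that
$f=\Tr_k(F)$. Every $c\in K^*$ is a $d$th power $\lambda^d$ in $L$,
and then $cF(x)=F(\lambda x)$. Thus Lemma~\ref{moment} applies to $F$
whenever $f$ is bent.

Let $s=q+1$. Then $F=(a+a^q)N^t$ with $\gcd(t,q-1)=1$. Suppose that
$f$ is bent, so that $a+a^q\neq0$. Let $ut\equiv1$ and $i\equiv-u$
modulo $q-1$. Then $\sum_xF(x)^ix^{q+1}=-(a+a^q)^i\neq0$, and
Lemma~\ref{moment} gives $w(u)\leq2$. Since $u$ is odd, $w(u)=1$, and
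so $d\sim q+1$. The converse follows from (\ref{kasami}). This gives
(i).

It remains to consider $s=(q+1)/2$. Then $d=st$ with
$\gcd(t,2(q-1))=1$. If $q\equiv1\pmod4$, then $d$ is odd, so
$f(x+1)-f(x-1)$ is an even function of $x$. It takes all values but
one an even number of times. Since the derivatives of a bent function
are balanced, $f$ is not bent.

So let $q\equiv3\pmod4$. Then $k$ is odd, and $p=3$ or $p\geq7$. Fix
$I\in L$ with $I^2=-1$. The map $x\mapsto x^s$ is $s$-to-$1$ from
$L^*$ onto $K^*\cup IK^*$. If $x^s=I^jy$ with $j\in\{0,1\}$ and
$y\in K$, then
\begin{equation}\label{Fy}
N(x)=(-1)^jy^2,\qquad F(x)=a_jy^t,
\end{equation}
where $a_0=a+a^q$ and $a_1=I^t(a-a^q)$ lie in $K$. Since
$a_0^2-a_1^2=2(a^2+a^{2q})$,
\begin{equation}\label{coef}
a_0^2=a_1^2\iff a^{2(q-1)}=-1.
\end{equation}

In case (iii) we may take $t=(q+3)/2$. We have $a_1=\pm a_0\neq0$, and
after scaling $x$ we may assume that $a_0=1$. Then $f$ is bent by
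Corollary~\ref{hkcase}. In case (iv), the solutions of $a^{52}=-1$
form the coset of $\xi^7$ modulo $98$th powers. So a scaling of $x$
turns $f$ into the sporadic bent function of \cite{hk}.

Now assume that $f$ is bent. We must show that (iii) or (iv) holds.
Since $s$ does not divide $q-1$, Lemma~\ref{gcd} gives $S_f(0)=-q$. On
the other hand, $S_f(0)=1+s\sum_j\sum_{y\neq0}\psi(a_jy^t)$, and hence
$a_0a_1\neq0$. Define $m$ by
\[mt\equiv2\pmod{q-1}.\]
Then $\gcd(m,q-1)=2$. Let $0<e<q-1$, with $e=1$ or $e$ even, and let
$i$ be the least nonnegative residue of $-me$ modulo $q-1$. Since
$(q-1)/2$ is odd and greater than $1$, the number $i$ is nonzero. It
is also even. By (\ref{Fy}),
\[\sum_{x\in L}F(x)^ix^{(q+1)e}=-s\big(a_0^i+(-1)^ea_1^i\big).\]
For even $e$ this is nonzero, because $-1$ is not a square in $K$. For
$e=1$ it vanishes only if $a_0^2=a_1^2$. Lemma~\ref{moment} therefore
yields
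\begin{align}
w(me)&\leq2w(e)\quad\mbox{for all even }e,\label{wt1}\\
w(m)&\leq2\quad\mbox{unless }a_0^2=a_1^2.\label{wt2}
\end{align}
We also have $\sum_{x\neq0}F(x)x^{-d}=-a\neq0$, so the same lemma with
$i=1$ gives
\begin{equation}\label{wt3}
w_L(d)\leq k(p-1)+1.
\end{equation}

As $t$ is odd, $m$ determines $t$ modulo $q-1$. The two possible
residues of $t$ modulo $2(q-1)$ differ by a factor $q$. So $m$
determines $d$ up to $\sim$, and we are free to multiply $m$ by a
power of $p$. We solve (\ref{wt1}) in Theorem~\ref{digits} below. The
result is that only three cases need to be considered.

\smallskip
{\it Case 1: $m\equiv(q+1)/2$.} We may take $t=(q+3)/2$, that is,
$d=\frac{q^2-1}{4}+q+1$. The digits of $\frac{q^2-1}{4}$ are
alternately $\frac{3p-1}{4}$ and $\frac{p-3}{4}$. If $p\geq7$, adding
$q+1$ causes no carry, so $w_L(d)=k(p-1)+2$, contrary to (\ref{wt3}).
Hence $p=3$. Now $w(m)=k+1>2$, and (\ref{wt2}) and (\ref{coef}) give
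(iii).

\smallskip
{\it Case 2: $q=27$ and $m\equiv-2$.} Here $d\sim-14$ and
$w_L(d)=12-4=8$, contrary to (\ref{wt3}).

\smallskip
{\it Case 3: $m\equiv r+1$, where $r=p^l$ and $0\leq l<k$.} We compute
the real part of $S_f(b)$ for $b\neq0$. Since $f$ is even, it equals
$\sum_x\frac12(\omega^{f(x)}+\omega^{-f(x)})\psi_L(-bx)$. By
(\ref{Fy}), the first factor depends only on $N(x)$. Use (\ref{kloos})
and substitute $u=a_jy^t$, so that $y^2=(u/a_j)^{r+1}$. This gives
\begin{equation}\label{re1}
\re S_f(b)=-\frac12\sum_{u\in K}\psi(u)
\big(\Kl(Bu^{r+1})+\Kl(\kappa Bu^{r+1})\big),
\end{equation}
where $B=N(b)/a_0^{r+1}$ and $\kappa=-(a_0/a_1)^{r+1}$. Note that
$\kappa$ is a nonsquare, and that $B$ takes every value in $K^*$. For
$u\neq0$ we have
\[\Kl(Bu^{r+1})=\sum_{\mu\in K^*}\psi\big((\mu u)^r+Bu\mu^{-r}\big)
=\sum_{\mu\in K^*}\psi\big(u(\mu+B\mu^{-r})\big).\]
For $u=0$ the last sum exceeds $\Kl(0)$ by $q$. So if we put
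\begin{equation}\label{defR}
R(B)=\#\{\mu\in K\mid\mu^{r+1}+\mu^r+B=0\},
\end{equation}
then (\ref{re1}) becomes
\begin{equation}\label{re2}
\re S_f(b)=-\frac q2\big(R(B)+R(\kappa B)-2\big).
\end{equation}

If $p\geq7$, then $\re\omega^c$ is irrational for $c\neq0$. By
(\ref{form}) and (\ref{re2}), all $S_f(b)$ are then real. As
$\overline{S_f(b)}=S_{-f}(b)$, this forces $f=-f$, which is absurd.
Hence $p=3$. Now $\re S_f(b)\in\{\pm q,\pm q/2\}$, so
\begin{equation}\label{cond}
R(B)+R(\kappa B)\in\{0,1,3,4\}\quad\mbox{for all }B\in K^*.
\end{equation}
Theorem~\ref{roots} below shows that (\ref{cond}) implies $k=3$,
$l\neq0$, and $\kappa=-1$. Thus $m\equiv4$ or $m\equiv10\equiv9\cdot4$
modulo $26$, and $d\sim14\cdot7=98$. Since $\gcd(r+1,q-1)=2$, the
equation $\kappa=-1$ means that $a_0^2=a_1^2$. By (\ref{coef}), we are
in case (iv). The proof will be complete once
Theorems~\ref{digits} and~\ref{roots} are established.
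\end{proof}

\begin{proof}[Proof of Corollary~\ref{converse}]
The exponent is $d=\frac{q+1}{2}\cdot\frac{q+3}{2}$. So $(q+1)/2$
divides $\gcd(d,q^2-1)$, Theorem~\ref{class} applies, and case (ii)
cannot occur. Case (i) requires $(q+3)/4$ to be a power of $p$, which
happens only for $q=9$. Cases (iii) and (iv) both imply the stated
conditions, and these conditions imply (iii).
\end{proof}

\section{Solving the weight inequalities}\label{weights}

It turns out that at most three of the inequalities (\ref{wt1}) are
needed, namely those with $e=2$, $e=p+1$, and, for $p=3$, $e=10$.

\begin{teor}\label{digits}
Let $q=p^k\equiv3\pmod4$ with $q>3$. Suppose that $\gcd(m,q-1)=2$ and
that $w(me)\leq2w(e)$ for all even $e$. Then, after multiplying $m$ by
a power of $p$, one of the following holds modulo $q-1$:
\[m\equiv\frac{q+1}{2};\qquad m\equiv p^l+1\mbox{ with }0\leq l<k;
\qquad q=27\mbox{ and }m\equiv-2.\]
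\end{teor}

\begin{proof}
Let $M$ be the least nonnegative residue of $2m$ modulo $q-1$. Since
$m$ is even and $(q-1)/2$ is odd, $M$ determines $m$ modulo $q-1$.
Multiplying $m$ by $p$ rotates the digits of $M$. The number $M$ is
even and nonzero, so the inequality for $e=2$ gives $w(M)\in\{2,4\}$.

If all digits of $M$ are even, then after a rotation $M=2$ or
$M=2(p^l+1)$. These are the first two cases of the theorem. So assume
that $M$ has an odd digit. Then it has at least two, and $k\geq3$.

Suppose that $p\geq7$, and consider $m(p+1)\equiv M\frac{p+1}{2}$.
Multiplication by $\frac{p+1}{2}$ turns the digits $1$, $2$, $3$ into
\[\frac{p+1}{2},\qquad1+p,\qquad\frac{p+3}{2}+p,\]
respectively. Each position receives at most $\frac{p+3}{2}+1\leq p-1$
in total, so there are no further carries. Moreover,
$m(p+1)\not\equiv0\pmod{q-1}$. The two odd digits alone now give
$w(m(p+1))\geq p+1>2w(p+1)$, a contradiction.

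Hence $p=3$. If $k=3$, then after a rotation $M=4$ or $M=22$, so
$m\equiv2$ or $m\equiv-2$. Let $k\geq5$. The inequalities for $e=4$
and $e=10$ read
\[w(2M)\leq4,\qquad w(5M)\leq4.\]
If $M$ has four digits equal to $1$, then $w(2M)=8$, which is
excluded.

If the nonzero digits of $M$ are $2,1,1$, we may assume that
$M=2+3^c+3^b$ with $1\leq c<b\leq k-1$. For $c>1$ we get $w(2M)=6$.
For $c=1$ we have $5M=25+5\cdot3^b$. This has weight $6$ if $b=2$, and
weight $8$ if $3\leq b\leq k-2$. If $b=k-1$, it is congruent to
$26+2\cdot3^{k-1}$, which also has weight $8$. So this pattern is
excluded as well.

Finally, let the nonzero digits of $M$ be $1,1$. We may assume that
$M=1+3^b$ with $1\leq b\leq(k-1)/2$. If $b\geq2$, then $w(5M)=6$.
Therefore $M=4$ and $m\equiv2=3^0+1$.
\end{proof}

\section{The roots of two trinomials}\label{trinomials}

In this section $q=3^k$ with $k\geq3$ odd, $r=3^l$ with $0\leq l<k$,
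and $R(B)$ is defined by (\ref{defR}). The number of roots of a single
trinomial of this kind was studied by Bluher \cite{bl}, and McGuire
and Sheekey \cite{ms} describe it by means of a product of conjugate
matrices. We use their point of view to compare $R(B)$ with
$R(\kappa B)$, proving the facts that we need along the way.

\begin{teor}\label{roots}
Let $\kappa$ be a nonsquare in $K$ such that
$R(B)+R(\kappa B)\in\{0,1,3,4\}$ for all $B\in K^*$. Then $k=3$,
$l\neq0$, and $\kappa=-1$.
\end{teor}

We first reduce to the case in which $y\mapsto y^r$ generates the
Galois group of $K$.

\begin{lem}\label{coprime}
The hypothesis of Theorem~\ref{roots} implies that $\gcd(l,k)=1$.
\end{lem}

\begin{proof}
If $l=0$, then $R(B)=1+\eta(1-B)$. The hypothesis implies that
$\eta((1-B)(1-\kappa B))$ never equals $-1$, so its sum over $B\in K$
is $q-2$. But this sum equals $-\eta(\kappa)=1$, and $q>3$.

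Now let $l>0$ and $\delta=\gcd(l,k)>1$. Choose
$\theta\in K\setminus\Ff_{3^\delta}$. Since $k$ is odd, the elements
$\theta,\theta^r,\theta^{r^2}$ are distinct, so
\[\alpha=-\frac{\theta^{r^2}-\theta}{\theta^r-\theta}
\qquad\mbox{and}\qquad
\beta=\frac{\theta^{r^2}-\theta^r}{\theta^r-\theta}\]
are nonzero. The polynomial $Y^{r^2}+\alpha Y^r+\beta Y$ vanishes at
$1$ and $\theta$, and hence on their span over $\Ff_{3^\delta}$. The
nonzero elements $Y$ of this span give $3^\delta+1$ distinct roots
$X=Y^{r-1}$ of $X^{r+1}+\alpha X+\beta$. Putting
$\mu=\beta/(\alpha X)$, we get
$R(\beta^r/\alpha^{r+1})\geq3^\delta+1>4$, a contradiction.
\end{proof}

Assume from now on that $\gcd(l,k)=1$, and put $k=2h+1$. For $B\in K$
and $i\in\Zz/k\Zz$, write $B_i=B^{r^i}$, and let
\[A_i=\begin{pmatrix}0&-B_i\\1&1\end{pmatrix},\qquad
\Pi=A_{k-1}\cdots A_1A_0.\]
Let $T(B)$ be the trace of the matrix $\Pi$. Raising to the $r$th
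power permutes the factors cyclically, so $T(B)\in\Ff_3$. Call a
subset of $\Zz/k\Zz$ {\it independent} if it contains no two
consecutive residues. Expanding the trace gives
\begin{equation}\label{expand}
T(B)=\sum_{j=0}^h(-1)^jT_j(B),\qquad
T_j(B)=\sum_{\substack{J\ \mathrm{independent}\\|J|=j}}\
\prod_{i\in J}B_i.
\end{equation}

\begin{lem}\label{tracezero}
If $T(B)=0$, then $B\neq0$ and $R(B)=1-\eta(B)$.
\end{lem}

\begin{proof}
We have $T(0)=1$, so $B\neq0$. Let $\Phi$ be the semilinear map of
$K^2$ that raises both coordinates to the $r$th power and then applies
$A_0^{-1}$. It fixes the line through $(\mu,1)$ if and only if
$\mu^{r+1}+\mu^r+B=0$, and it does not fix the line through $(1,0)$.
So $R(B)$ is the number of lines fixed by $\Phi$. Each of these is an
eigenline of $\Phi^k=\Pi^{-1}$.

Now $\det\Pi=B_0\cdots B_{k-1}=\eta(B)$, so the characteristic
polynomial of $\Pi$ is $X^2+\eta(B)$. If $\eta(B)=1$, it has no root
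in $K$, and $R(B)=0$. If $\eta(B)=-1$, then $\Pi$ has exactly two
eigenlines, with eigenvalues $\pm1$. Since $\Phi$ commutes with $\Pi$,
it fixes both, and $R(B)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{roots}]
By Lemma~\ref{coprime} we have $\gcd(l,k)=1$, so $l\neq0$. A common
zero of $T(B)$ and $T(\kappa B)$ would give $R(B)+R(\kappa B)=2$ by
Lemma~\ref{tracezero}. So there is none, and as $T$ takes its values
in $\Ff_3$,
\begin{equation}\label{van}
\big(1-T(B)^2\big)\big(1-T(\kappa B)^2\big)=0\quad
\mbox{for all }B\in K.
\end{equation}

Call a monomial in $B_0,\dots,B_{k-1}$ {\it reduced} if all its
exponents are at most $2$. The $B_i$ are the conjugates
$B,B^3,\dots,B^{3^{k-1}}$ in some order. So the reduced monomials are
the functions $B^e$ with $0\leq e\leq q-1$, which are linearly
independent on $K$. Every other monomial agrees on $K$ with a reduced
monomial of smaller total degree. Consequently, if a polynomial in the
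$B_i$ of total degree at most $\Delta$ vanishes on $K$, then each
reduced monomial of degree $\Delta$ has coefficient zero in it.

We apply this to (\ref{van}), with $\Delta=4h$ and the monomial
$(B_1B_2\cdots B_{2h})^2$. By (\ref{expand}), the part of degree $4h$
is $T_h(B)^2T_h(\kappa B)^2$. A contribution to our monomial comes
from four independent $h$-subsets of $\{1,\dots,2h\}$ that cover each
point twice. The only such subset containing $2$ is
$J_0=\{2,4,\dots,2h\}$, and the only one containing $2h-1$ is
$J_1=\{1,3,\dots,2h-1\}$. So the four subsets are $J_0,J_0,J_1,J_1$ in
some order. With $\rho=\prod_{i\in J_1}\kappa^{r^i}$, the coefficient
is therefore
\[\rho^2+4\rho^{r+1}+\rho^{2r}=(\rho-\rho^r)^2.\]
It vanishes, so $\rho=\pm1$. Taking the norm of $\kappa$ to $\Ff_3$,
we obtain
\[-1=\eta(\kappa)=\kappa\,\rho\,\rho^r=\kappa.\]

It follows that the even part $T_+$ and the odd part $T_-$ of $T$ have
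no common zero. Both take values in $\Ff_3$, so $(1-T_+^2)(1-T_-^2)$
vanishes on $K$. Suppose that $h\geq2$. The part of highest degree of
this product is then $T_h^2T_{h-1}^2$, of degree $4h-2$. The only
independent $h$-subset of $\{1,\dots,2h-1\}$ is $J_1$, and its
complement in this set is independent of size $h-1$. So the reduced
monomial $(B_1\cdots B_{2h-1})^2$ has coefficient $1$, a
contradiction. Hence $h=1$, that is, $k=3$.
\end{proof}

\begin{rem}
For $k=3$ we have $T(B)=1-\Tr_3(B)$, so the even part of $T$ is the
constant $1$, and $T(B)$ and $T(-B)$ have no common zero. This is what
allows the sporadic function $\Tr_6(\xi^7x^{98})$ to exist.
\end{rem}

\end{document}
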